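# The Dimensions of NP and the Polynomial-Time Hierarchy in Relativized Worlds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Resource-bounded dimension and strong dimension are the complexity-theoretic counterparts of Hausdorff and packing dimension. In 2002, Athreya, Hitchcock, Lutz, and Mayordomo asked which pairs of real numbers can be the polynomial-time dimension and strong dimension of NP relative to an oracle. Strong dimension obeys zero-one laws in other settings, so one might expect few pairs to occur.

We answer this question, and we solve the corresponding problem for the whole polynomial-time hierarchy. Our main results are the following.

1. For all real numbers $0\le\alpha\le\beta\le1$, there is an oracle relative to which NP, and indeed every class between $\mathrm{UP}\cap\mathrm{coUP}$ and PSPACE, has dimension $\alpha$ and strong dimension $\beta$.

2. The dimensions and strong dimensions of $\Sigma^{\mathrm P}_1,\Sigma^{\mathrm P}_2,\ldots$ and PSPACE can be prescribed simultaneously. The only constraints are that they lie in $[0,1]$, that they respect the inclusions among these classes, and that dimension is at most strong dimension.

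3. There is an oracle relative to which NP has dimension 1 and measure 0.

The proofs use an oracle that treats the prefixes of a language as passwords for information about its later bits.

## 1 Introduction

Lutz [16] characterized Hausdorff dimension by betting strategies called gales, and obtained a dimension theory for complexity classes by bounding the resources of these strategies. Athreya, Hitchcock, Lutz, and Mayordomo [2] did the same for packing dimension. Every class $\mathcal X$ of languages thus has a polynomial-time dimension $\dim_{\mathrm p}(\mathcal X)$ and a polynomial-time strong dimension $\mathrm{Dim}_{\mathrm p}(\mathcal X)$. They are the lower and upper rates of information in the languages of $\mathcal X$, as seen by the best feasible predictor [10, 2].

The class of greatest interest is NP. The hypothesis $\dim_{\mathrm p}(\mathrm{NP})>0$ implies $\mathrm P\ne\mathrm{NP}$, and it follows from the hypothesis that NP does not have p-measure 0. It and its variants have consequences for the approximability of MAX3SAT [9], the density of hard sets [11], and selective sets [17]. Building on work of Ambos-Spies, Merkle, Reimann, and Stephan [1], the authors of [2] showed that many-one degrees in E realize all $\Delta^0_2$-computable pairs of dimensions. They then asked (Open Question 7.9) for which $\alpha$ and $\beta$ there is an oracle $A$ with
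$$\dim_{\mathrm p^A}(\mathrm{NP}^A)=\alpha\quad\text{and}\quad\mathrm{Dim}_{\mathrm p^A}(\mathrm{NP}^A)=\beta .$$
An oracle with $\mathrm P=\mathrm{NP}$ [3] gives the pair $(0,0)$, and a random oracle gives $(1,1)$ by a theorem of Kautz and Miltersen [13]. We know of no earlier oracle that places either dimension strictly between 0 and 1. (For oracles separating the measure hypothesis from other strong hypotheses, see [5].)

There are reasons to expect a zero-one law. A many-one reduction only copies bits, whereas an NP machine can combine them, and combining bits amplifies hardness within NP [22]. There are zero-one laws for the measure of BPP [24] and for a subexponential-time dimension of BPP [19]. Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang [4] used randomness extractors to prove zero-one laws for strong dimension, both for Turing degrees and for complexity classes inside ESPACE. Nies and Reimann [21] and Miller [18] showed that constructive *Hausdorff* dimension cannot always be extracted, but by [4] their phenomenon does not occur for constructive strong dimension.

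We show that nevertheless every pair occurs, and that the levels of the polynomial-time hierarchy can be controlled separately. Our main theorem (Theorem 7.1) and its corollaries give the following.

1. For all reals $0\le\alpha\le\beta\le1$, there is an oracle relative to which every class between $\mathrm{UP}\cap\mathrm{coUP}$ and PSPACE has dimension $\alpha$ and strong dimension $\beta$. This answers the question of [2].

2. Let $\alpha_1\le\alpha_2\le\cdots\le\alpha_\infty$ and $\beta_1\le\beta_2\le\cdots\le\beta_\infty$ be reals in $[0,1]$ with $\alpha_\kappa\le\beta_\kappa$ for every $\kappa$. There is an oracle relative to which each $\Sigma^{\mathrm P}_k$ has dimension $\alpha_k$ and strong dimension $\beta_k$, while PSPACE has dimension $\alpha_\infty$ and strong dimension $\beta_\infty$. This is a quantitative form of the oracle separation of the hierarchy due to Yao [25] and Håstad [8].

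3. Relative to some oracle, $\mathrm{UP}\cap\mathrm{coUP}$ has dimension 1 while PSPACE has p-measure 0. Hence no relativizing proof derives the measure hypothesis from any hypothesis on the dimension of NP.

The values in 1 and 2 are also the dimensions in E and in EXP.

The difficulty is that one gale must profit on every language in a class, while the class contains every way of skipping, mixing, or hashing the bits of its hard languages. Any help that the oracle gives with one language threatens to make another language too easy.

Our oracle hides random bits in a linearly ordered sequence of blocks, and a random fraction of the blocks are sealed. For each language $Y$ and block $t$, the *password* is the shortest prefix of $Y$ that is very unlikely given the blocks up to $t$. A gambler who presents this password has shown that it knows something beyond block $t$. The oracle then helps it to predict $Y$ using block $t+1$, unless that block is sealed.

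A gambler betting on $Y$ sees the prefixes of $Y$, so it obtains every password for free. The passwords cut $Y$ into stretches, one per block, and the gambler is in the dark only on the stretches of sealed blocks. These make up the desired fraction of $Y$, once the few blocks with long stretches have been opened. By contrast, a gambler betting on the hidden bits in their own order cannot find the next password, and it learns almost nothing about a sealed block.

Several ingredients are borrowed. The oracle's advice comes from the halving algorithm [15]. We tell the levels of the hierarchy apart by using the circuit lower bounds of Rossman, Servedio, and Tan [23] and of Linial, Mansour, and Nisan [14]. The sensitivity of feasible prediction to the order of the bits is familiar from next-bit pseudoentropy [7], and Nandakumar, Pulari, Akhil S, and Sarma [20] have used one-way functions to separate polynomial-time dimension from compressibility. The new ingredient is the system of passwords.

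## 2 Preliminaries

Logarithms are base 2. We list the binary strings in the standard order $s_0,s_1,\ldots$ and identify a language $Y$ with its characteristic sequence. We write $Y{\upharpoonright}j$ for the first $j$ bits of this sequence, $\sqsubseteq$ for the prefix relation, and $\lambda$ for the empty string. Note that $Y{\upharpoonright}2^u$ concerns only strings of length at most $u$.

For an oracle $A$, let $\mathrm p^A$ and $\mathrm p_2^A$ be the classes of functions computable with oracle $A$ in polynomial and quasipolynomial time. As usual, only the running time limits the length of a query. Let $\mathrm E^A=\mathrm{DTIME}^A(2^{\text{linear}})$ and $\mathrm{EXP}^A=\mathrm{DTIME}^A(2^{\text{polynomial}})$. In $\mathrm{PSPACE}^A$ the query tape counts toward the space bound.

Let $\Delta\in\{\mathrm p^A,\mathrm p_2^A\}$. An *$s$-gale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w0)+d(w1)=2^sd(w)$ for all $w$. It is *$\Delta$-computable* if a function in $\Delta$, given $w$ and a unary $l$, approximates $d(w)$ to within $2^{-l}$. It *succeeds* on $Y$ if $\limsup_j d(Y{\upharpoonright}j)=\infty$, and *succeeds strongly* if $\liminf_j d(Y{\upharpoonright}j)=\infty$.

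The dimension $\dim_\Delta(\mathcal X)$ is the infimum of the $s\ge0$ for which some $\Delta$-computable $s$-gale succeeds on every member of $\mathcal X$. The strong dimension $\mathrm{Dim}_\Delta(\mathcal X)$ is defined likewise from strong success. We put
$$\dim(\mathcal X|\mathrm E^A)=\dim_{\mathrm p^A}(\mathcal X\cap\mathrm E^A),\qquad \dim(\mathcal X|\mathrm{EXP}^A)=\dim_{\mathrm p_2^A}(\mathcal X\cap\mathrm{EXP}^A),$$
and similarly for $\mathrm{Dim}$. A class has *$\mathrm p^A$-measure 0* if one $\mathrm p^A$-computable 1-gale succeeds on all its members.

**Definition.** *A class $\mathcal X$ has* dimension pair $(\alpha,\beta)$ *relative to $A$ if*
$$\dim_{\mathrm p^A}(\mathcal X)=\dim_{\mathrm p_2^A}(\mathcal X)=\dim(\mathcal X|\mathrm E^A)=\dim(\mathcal X|\mathrm{EXP}^A)=\alpha$$
*and the four corresponding strong dimensions equal $\beta$.*

A *$\Delta$-predictor* is a function $\pi:\{0,1\}^*\times\{0,1\}\to\mathbb Q\cap(0,1)$ in $\Delta$ with $\pi(w,0)+\pi(w,1)=1$. Its *loss* at position $l$ of $w$ is $-\log\pi(w{\upharpoonright}l,w[l])$, and $\mathcal L(\pi,w)$ is its total loss on $w$. We need the following form of Hitchcock's correspondence between gales and predictors [10].

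**Lemma 2.1.**

1. *If $\pi$ is a $\Delta$-predictor and $2^s$ is rational, then $d(w)=2^{s|w|-\mathcal L(\pi,w)}$ is a $\Delta$-computable $s$-gale.*
2. *If $d$ is a $\Delta$-computable $s$-gale, then there is a $\Delta$-predictor $\pi$ with $d(w)=O(2^{s|w|-\mathcal L(\pi,w)})$.*

*Proof.* Part 1 is immediate. For part 2, compute a rational $\hat d(w)$ with $4^{-|w|}\le\hat d(w)-d(w)\le2\cdot4^{-|w|}$. Then $\hat d(w0)+\hat d(w1)\le2^s\hat d(w)$. Putting $\pi(w,\sigma)=\hat d(w\sigma)/(\hat d(w0)+\hat d(w1))$ gives $\hat d(w\sigma)\le2^s\pi(w,\sigma)\hat d(w)$, and the bound follows by induction. $\square$

**Notation.** A *type* is an element $\kappa$ of $\{1,2,\ldots\}\cup\{\infty\}$. To each type we attach two classes $\mathcal B_\kappa^A\subseteq\mathcal C_\kappa^A$.

| $\kappa$ | $\mathcal B^A_\kappa$ | $\mathcal C^A_\kappa$ |
|---|---|---|
| $1$ | $\mathrm{UP}^A\cap\mathrm{coUP}^A$ | $\mathrm{NP}^A$ |
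| $2\le\kappa<\infty$ | $\Sigma_\kappa^{\mathrm P,A}$ | $\Sigma_\kappa^{\mathrm P,A}$ |
| $\infty$ | $\oplus\mathrm P^A$ | $\mathrm{PSPACE}^A$ |

Let $q(n)=(n+4)^{\lceil\log(n+4)\rceil}$. This function is strictly increasing, exceeds $n^2$, and eventually exceeds every polynomial. Each fixed iterate of $q$ is $2^{\operatorname{polylog}n}$.

Fix a list $M_1,M_2,\ldots$ of total oracle machines, where $M_i$ has a type $\kappa_i$, with the following properties.

- On input $x$, the machine $M_i$ queries only strings of length at most $q(|x|)$.
- If $\kappa_i=k<\infty$, then $k\le i$, and $M_i$ is a $\Sigma_k$ machine with quantified strings of length $q(|x|)$ and at most $q(|x|)$ queries on each path.
- For every $A$, every language in $\mathcal C^A_\kappa$ is accepted with oracle $A$ by some $M_i$ of type $\kappa$.

Such a list exists because short inputs can be handled by table lookup.

Our circuits have unbounded fan-in AND and OR gates over literals, and their size is the number of wires. We use the standard translation of machines into circuits [6].

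**Observation 2.2.** *If $\kappa_i=k<\infty$ and $|x|\le u$, then the output of $M_i$ on $x$, as a function of the oracle's bits, has a circuit of depth $k+1$ and size at most $2^{(k+2)q(u)}$.*

## 3 Hiding a Bit

In this section we encode a bit so that machines of a given type can read it and machines of lower types cannot. We use two known lower bounds.

**Theorem 3.1.** (Rossman, Servedio, and Tan [23, Theorem 7]) *Fix $d\ge3$. For every sufficiently large $a$, there is a monotone read-once alternating formula $\mathrm{Sipser}_d$ of depth $d$ and bottom fan-in $a$, on $N=2^{\Theta(a)}$ variables, with the following property. Every depth-$d$ circuit of size at most $2^{N^{1/(6(d-1))}}$ with the opposite alternation pattern (that is, the opposite top gate) agrees with $\mathrm{Sipser}_d$ on at most a fraction $\frac12+N^{-\Omega(1/d)}$ of all inputs.*

**Theorem 3.2.** (Linial, Mansour, and Nisan [14]) *If $F:\{0,1\}^N\to\{-1,1\}$ has a circuit of depth $d$ and size $M$, then its Fourier coefficients satisfy $\sum_{|S|>l}\widehat F(S)^2\le2M\,2^{-l^{1/d}/20}$ for every $l$.*

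**Definition.** *Let $\kappa$ be a type and let $m\ge1$.*

1. *A* $(\kappa,m)$-test *of a string $y$ is a single bit of $y$ or, if $\kappa\ge2$, the value on $y$ of a circuit of size at most $2^{2^m}$. The depth of the circuit is at most $\kappa$ if $\kappa<\infty$, and at most $m$ if $\kappa=\infty$.*
2. *A* $(\kappa,m)$-observer *is a Boolean-valued decision tree of depth at most $2^m$ whose queries are $(\kappa,m)$-tests.*

**Lemma 3.3.** *For each type $\kappa$ and each $m\ge1$, there are distributions $\mu_0,\mu_1$ on strings of a common length with the following properties.*

1. *Every $(\kappa,m)$-observer $\Phi$ satisfies $|\mu_0(\Phi=1)-\mu_1(\Phi=1)|\le2^{-m}$.*
2. *Let $y$ be in the support of $\mu_\sigma$. Below, $c$ and $c'$ are positive integers depending only on $\kappa$.*
   - *If $\kappa=1$, then $|y|=2^{2m+1}$ and $y$ contains exactly one 1, which is in the first half if and only if $\sigma=0$.*
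   - *If $2\le\kappa<\infty$, then $\sigma$ is the value on $y$ of the monotone read-once alternating formula of depth $\kappa+1$ with an OR gate on top, bottom fan-in $cm$, and all other fan-ins $2^{c'm}$.*
   - *If $\kappa=\infty$, then $|y|=2^{c(m+2)^2}$ and $\sigma$ is the parity of $y$.*

*Proof.* For $\kappa=1$, place the 1 uniformly in the appropriate half. Under either distribution, an observer leaves its all-zero path with probability at most $2^{-m}$. This proves part 1.

For $\kappa=\infty$, let $\mu_\sigma$ be uniform on the strings of parity $\sigma$. An observer is an OR, over its accepting leaves, of ANDs of tests and negated tests. It therefore has a circuit of depth $m+2$ and size $2^{O(2^m)}$. The difference in part 1 is the absolute value of the top Fourier coefficient of $(-1)^\Phi$. By Theorem 3.2 with $l=|y|-1$, it is at most $2^{-m}$ when $c$ is large.

Now let $2\le\kappa<\infty$. Each test or negated test is an OR of at most $2^{2^m}$ circuits that have depth at most $\kappa$ and an AND gate on top. Expand the conjunction along each accepting path of $\Phi$ by the distributive law, and merge adjacent gates of the same kind. This gives a circuit for $\Phi$ of depth $\kappa+1$ and size $2^{O(4^m)}$ with an OR gate on top. Doing this for $\neg\Phi$ and negating gives such a circuit with an AND gate on top.

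Let $F$ be $\mathrm{Sipser}_{\kappa+1}$ with bottom fan-in $cm$, or its De Morgan dual, whichever has an OR gate on top. If $c$ is large, Theorem 3.1 shows that $\Phi$, $\neg\Phi$, and the two constant functions each agree with $F$ on at most a fraction $\frac12+\epsilon$ of inputs, where $\epsilon=2^{-m-2}$. Let $\mu_\sigma$ be uniform on $F^{-1}(\sigma)$. Since $F$ is within $\epsilon$ of being balanced, the agreement of $\Phi$ with $F$ is within $\epsilon$ of
$$\tfrac12+\tfrac12\big(\mu_1(\Phi=1)-\mu_0(\Phi=1)\big).$$
The difference in part 1 is therefore at most $4\epsilon$.

Finally, enlarge every fan-in above the bottom layer to $2^{c'm}$. Do this by adding subformulas whose variables are fixed to 0 below OR gates and to 1 below AND gates. This changes neither the value of the formula nor the bound in part 1. $\square$

## 4 The Oracle

In this section we construct the oracle. Our dimension results will follow from a theorem that fixes the optimal loss at every length.

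**Definition.** *A* profile *is a family of functions $\gamma_\kappa:\mathbb N\to[0,1]$, one for each type, such that $\gamma_\kappa\le\gamma_{\kappa'}$ whenever $\kappa\le\kappa'$. We write $\underline\gamma_\kappa(n)$ and $\overline\gamma_\kappa(n)$ for the minimum and maximum of $\gamma_\kappa(u)$ over $n/2\le u\le q(n)+1$.*

**Theorem 4.1.** *For every profile there is an oracle $A$ with the following properties, where $n$ is defined from $j$ by $2^{n-1}\le j<2^n$.*

1. *There is one $\mathrm p^A$-predictor $\pi$ such that, for every type $\kappa$ and every $Y\in\mathcal C^A_\kappa$,*
$$\mathcal L(\pi,Y{\upharpoonright}j)\le\big(\overline\gamma_\kappa(n)+O(1/n)\big)\,j .$$
2. *For every type $\kappa$ and every $\mathrm p^A$-predictor $\rho$, there is a language $Z\in\mathcal B_\kappa^A\cap\mathrm E^A$ such that*
$$\mathcal L(\rho,Z{\upharpoonright}j)\ge\big(\underline\gamma_\kappa(n)-O(1/n)\big)\,j .$$
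*The same holds with $\mathrm p_2^A$ and $\mathrm{EXP}^A$ in place of $\mathrm p^A$ and $\mathrm E^A$.*

Fix a profile. We define a random oracle $A$, and we show in Sections 5 and 6 that it has both properties almost surely. We write $Y_i$ for the language accepted by $M_i$ with oracle $A$.

**Blocks.** A *level* is an integer $u\ge64$. Its parameters are
$$r=u^{13},\qquad m=3r,\qquad K=2^{2r},\qquad b=2^{\lceil7\log u\rceil}.$$
A *row* is a triple $(u,\kappa,n)$ with $u$ a level, $\kappa\in\{1,\ldots,u,\infty\}$, and $\log b\le n\le u$. In each row, divide $\{0,1\}^n$ into $b$ consecutive intervals of equal size. These are the *blocks* of the row.

Order all blocks by $u$, then by $\kappa$, then by $n$, and then from left to right. Number them $t=1,2,\ldots$. Block $t$ has a level $u(t)$, a type $\kappa(t)$, and an interval $I_t$. At most $3u^{10}$ blocks have level at most $u$. When a block is under discussion, $u,r,m,K,b$ refer to its level.

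**Random choices.** The *data* $D_t$ of block $t$ consist of the following, chosen independently for each $x\in I_t$:

- a uniform bit $X_t(x)$;
- a table $y_x$ drawn from $\mu_{X_t(x)}$, as given by Lemma 3.3 for $\kappa(t)$ and $m$;
- an independent uniform *location* $z_{x,e}\in\{0,1\}^{2r}$ for each position $e$ of $y_x$.

The *auxiliary choices* $\xi_t$ of block $t$ consist of the following:

- a bit $S_t$ that equals 1 with probability $\gamma_{\kappa(t)}(u)$;
- $K$ *guesses*, each a fresh sample of the data of all blocks after $t$ of level at most $q(u)$.

All the $D_t$, the $S_t$, and the guesses are independent. Each has a finite range, from which we discard the values of probability 0. Write $\xi=(\xi_1,\xi_2,\ldots)$.

**Oracle strings.** Three kinds of strings *belong to* a block $t$ of level $u$ and type $\kappa$. We use disjoint, efficiently computable encodings, padded to the lengths stated. Let $q_3(u)=q(q(q(u)))$.

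- The *code string* $\mathrm{code}(u,\kappa,x,e,z,\sigma)$, for $x\in I_t$, has length at least $u$. It is in $A$ if and only if $z=z_{x,e}$ and $\sigma=y_x[e]$.
- The *copy* $\mathrm{copy}(u,\kappa,x)$, for $x\in I_t$, has length $2^u+q_3(u)+O(u)$ and at least $2^u+q_3(u)$. It is in $A$ if and only if $X_t(x)=1$.
- The *hint* $\mathrm{hint}(i,t,w,\sigma)$, for $i\le u$, $|w|<2^u$, and $\sigma\in\{0,1,*\}$, has length at least $q_3(u)+|w|$ and at most a constant times this. Its membership is defined below.

No other strings are in $A$. We call copies and hints *public*.

Say that $v$ is *far below* $u$ if $q(q(v))\le u$. This implies $q(v)<u$. On inputs of length at most $u$, a machine $M_i$ can query code strings only of levels at most $q(u)$, and public strings only of levels far below $u$. Hence $Y_i{\upharpoonright}2^u$ is defined as soon as the hints of the levels below $u$ are defined. This justifies the following recursion on $t$.

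**Passwords and hints.** Hold $\xi$ fixed, so that probabilities are taken over the data alone. At block $t$ we define a tuple $V_t=(V_{i,t})_{i\le u}$ of strings. Let $\mathcal F_t$ be the finite algebra of events generated by $D_1,\ldots,D_t$ and $V_1,\ldots,V_{t-1}$. For $|v|\le2^u$ put
$$P_{i,t}(v)=\Pr(v\sqsubseteq Y_i\mid\mathcal F_t).$$

**Definition.** *Let $t$ be a block and let $i\le u$.*

1. *The* password *$V_{i,t}$ is the shortest prefix $v$ of $Y_i$ such that $P_{i,t}(v)\le2^{-3u}$ or $|v|=2^u$.*
2. *The* list *$\Lambda_{i,t}$ has one member for each of the $K$ guesses in $\xi_t$. This member is computed in the same way as $Y_i{\upharpoonright}2^u$, except that the code strings of blocks after $t$ are taken from the guess.*
3. *Block $t$* serves *$i$ if $t\ge2$ and $i\le u(t-1)$.*
4. *A block $t$ that serves $i$ is* heavy for $i$ *if $|V_{i,t}|>(1+u^{-4})|V_{i,t-1}|$. It is* open for $i$ *if $S_t=0$, or it is heavy for $i$, or $\kappa_i<\kappa(t)$.*
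5. *Block $t$ is* sealed *if $S_t=1$ and it is not heavy for any $i$.*

Suppose that $t$ serves $i$, that $|w|<2^u$, and that $V_{i,t-1}\sqsubseteq w$. We then put $\mathrm{hint}(i,t,w,\sigma)$ into $A$ for exactly one $\sigma$.

- If $t$ is not open for $i$, then $\sigma=*$.
- If $t$ is open for $i$, then $\sigma$ is the bit for which more members of $\Lambda_{i,t}$ extend $w\sigma$, counted with multiplicity. Ties go to 0.

No other hints are in $A$. This completes the construction. We now record what depends on what.

**Lemma 4.2.** *Let $t$ be a block of level $u$.*

1. *The strings $Y_i{\upharpoonright}2^u$ and the passwords of level $u$ are functions of the data of levels at most $q(u)$ and the auxiliary choices of levels far below $u$.*
2. *The public strings of level $u$ in $A$ are determined by the data of levels at most $q(u)$ and the auxiliary choices of levels at most $u$.*
3. *The list $\Lambda_{i,t}$ is a function of $\xi$, $D_1,\ldots,D_{t-1}$, and the code strings of block $t$.*
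4. *The strings of $A$ that belong to block $t$ are determined by $\xi$, $D_1,\ldots,D_t$, and $V_1,\ldots,V_t$.*

*Proof.* We use induction on the blocks. The computation of $Y_i{\upharpoonright}2^u$ sees public strings only at levels $v$ far below $u$. By part 2 for $v$, these depend only on data of levels at most $q(v)<u$ and auxiliary choices of levels at most $v$. This proves part 3 and the first claim of part 1.

By induction, the earlier passwords also depend only on the variables named in part 1. Hence so do $P_{i,t}$ and $V_{i,t}$. Parts 2 and 4 now follow from the definition of the hints. $\square$

**Lemma 4.3.** *Let $t$ be a block of level $u$.*

1. *Every password is nonempty, and $V_{i,t-1}\sqsubseteq V_{i,t}$ whenever $t$ serves $i$.*
2. *Given $\xi$ and $D_1,\ldots,D_t$, the tuple $(V_1,\ldots,V_t)$ has at most $2^r$ possible values.*
3. *At most $u^6$ blocks of level $u$ are heavy for some $i$.*

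*Proof.* We have $P_{i,t}(\lambda)=1$. Since $V_{i,t-1}$ is $\mathcal F_t$-measurable, each of its proper prefixes $v$ has $P_{i,t}(v)=1$ and $|v|<2^u$. This proves part 1.

Once the data through block $t$ and the earlier passwords are given, the function $P_{i,t}$ is fixed. The password $V_{i,t}$ has the form $v\sigma$ with $|v|<2^u$ and $P_{i,t}(v)>2^{-3u}$. There are at most $2^{3u}$ such $v$ of each length, so $V_{i,t}$ has at most $2^{5u}$ possible values. Multiplying over at most $u$ machines and at most $3u^{10}$ blocks gives at most $2^{15u^{12}}\le2^r$ tuples. This proves part 2.

Through level $u$, the lengths of the passwords for $i$ are nondecreasing and lie in $[1,2^u]$. Each block of level $u$ that is heavy for $i$ multiplies the length by more than $1+u^{-4}\ge2^{u^{-4}}$. There are thus at most $u^5$ such blocks for each $i\le u$. $\square$

**Lemma 4.4.** *Almost surely, for all but finitely many $t$ and all $i\le u(t)$, some member of $\Lambda_{i,t}$ extends $V_{i,t}$.*

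*Proof.* Condition on $D_1,\ldots,D_t$ and on all auxiliary choices except $\xi_t$. By Lemmas 4.2 and 4.3, $V_{i,t}$ lies in a fixed set $\mathcal V$ of at most $2^r$ strings. Moreover, $Y_i{\upharpoonright}2^u$ and the $K$ members of the list are independent and identically distributed. If $\eta_v$ is the probability that one of them extends $v$, then the probability of failure is at most
$$\sum_{v\in\mathcal V}\eta_v(1-\eta_v)^K\le|\mathcal V|/K\le2^{-r}.$$
These bounds have a finite sum over all $t$ and $i\le u(t)$, so the Borel–Cantelli lemma applies. $\square$

## 5 Prediction

In this section we prove part 1 of Theorem 4.1. We first build a predictor $\pi_i$ for each machine $M_i$.

On input $w$, let $n'$ be least with $|w|<2^{n'}$. The predictor $\pi_i$ looks for the last block $t$ of level at most $q(n')+1$ such that $\mathrm{hint}(i,t,w,\sigma)\in A$ for some $\sigma$. If $|w|<i$, or there is no such block, or $\sigma=*$, it gives each bit probability $\frac12$. Otherwise it gives $\sigma$ probability $1-\frac1{|w|+2}$.

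Both the number of blocks examined and the padding of their hints are $2^{\operatorname{polylog}n'}$. Hence $\pi_i$ runs in time polynomial in $|w|$, uniformly in $i$.

**Definition.** *If $t$ serves $i$, the* stretch *of $t$ for $i$ is the set of positions $l$ with $|V_{i,t-1}|\le l<|V_{i,t}|$.*

**Lemma 5.1.** *Let $n$ be sufficiently large in terms of $i$, and let $2^{n/2}\le l<2^n$. Then $l$ lies in the stretch for $i$ of a unique block $t$. This block satisfies $n/2<u(t)\le q(n)+1$, and it is the block that $\pi_i$ selects on input $Y_i{\upharpoonright}l$.*

*Proof.* Let $n'\le n$ be least with $l<2^{n'}$, and let $t^*$ be the first block of level $q(n')+1$. By Lemma 4.2, $Y_i{\upharpoonright}2^{n'}$ is $\mathcal F_{t^*}$-measurable. Its prefixes therefore have conditional probability 1, and so $|V_{i,t^*}|>2^{n'}>l$.

Let $t\le t^*$ be the first block for which $V_{i,t}$ is defined and $|V_{i,t}|>l$. Then $2^{u(t)}>l\ge2^{n/2}$. Since $n$ is large, $t$ serves $i$, and $l$ lies in its stretch. The stretches are disjoint by Lemma 4.3. The string $Y_i{\upharpoonright}l$ extends $V_{i,t-1}$ and is shorter than $2^{u(t)}$, so block $t$ has a hint for it. It does not extend $V_{i,t}$, so no later block does. $\square$

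**Lemma 5.2.** *Almost surely, for every $i$ and all sufficiently large $j$, with $2^{n-1}\le j<2^n$,*
$$\mathcal L(\pi_i,Y_i{\upharpoonright}j)\le\big(\overline\gamma_{\kappa_i}(n)+2/n\big)\,j .$$

*Proof.* Fix $i$, and let $T$ be the set of blocks with $n/2<u(t)\le q(n)+1$. The loss at any position below $j$ is at most $n+1$, so the positions below $2^{n/2}$ contribute $O(n2^{n/2})$. By Lemma 5.1, every other position below $j$ lies in the stretch of a block in $T$.

First consider the blocks that are open for $i$. A correct hint at position $l$ costs $\log\frac{l+2}{l+1}$, and these costs sum to at most $n$. An incorrect hint at $l$ means that at most half of the list members extending $Y_i{\upharpoonright}l$ also extend $Y_i{\upharpoonright}(l+1)$. By Lemma 4.4, some member extends all of $V_{i,t}$. Hence a stretch has at most $\log K=2r$ incorrect hints. The total loss on open stretches is therefore polynomial in $q(n)$, and so is $j^{o(1)}$.

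Now consider the blocks that are not open for $i$, where each position costs 1. For $t\in T$, define $\theta_t$ as follows. If $\kappa(t)\le\kappa_i$ and $t$ is not heavy for $i$, let $\theta_t$ be the number of positions below $j$ in the stretch of $t$. Otherwise let $\theta_t=0$. The remaining loss is then at most $\sum_{t\in T}S_t\theta_t$.

We have $\sum_t\theta_t\le j$. If $\theta_t>0$, then $|V_{i,t-1}|<j$ and $t$ is not heavy for $i$, so $\theta_t\le u(t)^{-4}j\le16j/n^4$. Hence
$$\sum_{t\in T}\theta_t^2\le16j^2/n^4 .$$

By Lemma 4.2, the numbers $\theta_t$ depend only on the data and on auxiliary choices of levels $v$ with $q(q(v))\le q(n)+1$. Such a $v$ satisfies $q(v)\le n$, so $v\le n/2$. The bits $S_t$ for $t\in T$ are therefore independent of all the numbers $\theta_t$. Whenever $\theta_t>0$, the bit $S_t$ has mean at most $\overline\gamma_{\kappa_i}(n)$, because $\kappa(t)\le\kappa_i$. Hoeffding's inequality [12] now gives
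$$\Pr\Big(\sum_{t\in T}S_t\theta_t>\overline\gamma_{\kappa_i}(n)\,j+j/n\Big)\le e^{-n^2/8}.$$
These bounds have a finite sum over $j$. The Borel–Cantelli lemma completes the proof, since the other losses total $o(j/n)$. $\square$

*Proof of Theorem 4.1, part 1.* Let
$$\nu(w)=\sum_{i\ge1}2^{-i}\,2^{-\mathcal L(\pi_i,w)} .$$
Then $\nu(\lambda)=1$ and $\nu(w)=\nu(w0)+\nu(w1)$. For $i\ge|w|$ we have $\mathcal L(\pi_i,w)=|w|$, so $\nu$ is exactly computable in polynomial time with oracle $A$. The predictor $\pi(w,\sigma)=\nu(w\sigma)/\nu(w)$ satisfies $\mathcal L(\pi,w)\le\mathcal L(\pi_i,w)+i$ for all $i$. Every language in $\mathcal C_\kappa^A$ is $Y_i$ for some $i$ with $\kappa_i=\kappa$, so Lemma 5.2 gives the result. $\square$

## 6 Unpredictability

In this section we prove part 2 of Theorem 4.1 by showing that the hints do not help on sealed blocks.

Fix a type $\kappa$. Let $f$ be one of the functions $c(n+1)$ or $(n+2)^c$, where the integer $c$ is at least 64, and is at least $\kappa$ if $\kappa$ is finite. Then $f$ is strictly increasing, and $(f(n),\kappa,n)$ is a row for all large $n$.

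**Definition.** *The language $Z_{\kappa,f}$ contains a string $x$ of length $n$ if and only if $(f(n),\kappa,n)$ is a row and $X_t(x)=1$, where $t$ is the block of this row that contains $x$.*

**Lemma 6.1.** $Z_{\kappa,f}\in\mathcal B_\kappa^A\cap\mathrm{DTIME}^A(2^{O(f(n))})$.

*Proof.* One query to $\mathrm{copy}(f(n),\kappa,x)$ gives the time bound.

Table positions and locations have length polynomial in $n$, and $A$ contains exactly one code string for each pair $(x,e)$. We apply part 2 of Lemma 3.3.

- If $\kappa=1$, exactly one pair $(e,z)$ has $\mathrm{code}(f(n),\kappa,x,e,z,1)\in A$, and $e$ determines $X_t(x)$. This gives membership in $\mathrm{UP}^A\cap\mathrm{coUP}^A$.
- If $\kappa=\infty$, then $X_t(x)$ is the parity of the number of such pairs.
- If $2\le\kappa<\infty$, the upper $\kappa$ layers of the formula become quantifiers. Each bit of $y_x$ is an $\mathrm{NP}^A\cap\mathrm{coNP}^A$ predicate, and hence so is the value of a bottom gate, which has polynomial fan-in. This predicate is absorbed into the last quantifier. $\square$

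For an oracle machine $R$, define its *$f$-clocked* version as follows. On input $w$ with $|s_{|w|}|=n$, run $R$ for fewer than $2^{f(n)}$ steps. If it outputs a rational in $(0,1)$, use this as the probability that the next bit is 1. Otherwise use $\frac12$. This defines a predictor for every oracle.

The next lemma is the heart of the lower bound.

**Lemma 6.2.** *Fix $\kappa$, $f$, and an $f$-clocked machine $R$. Almost surely, for all large $n$ and every sealed block $t$ of the row $(f(n),\kappa,n)$, the loss of $R^A$ on $Z_{\kappa,f}$ at the positions of $I_t$ is at least $|I_t|-2r$.*

*Proof.* Fix $\xi$ and a block $t$ of the row, with $u=f(n)$. Let $H=(V_1,\ldots,V_{t-1})$. By Lemma 4.3, the data $D_1,\ldots,D_{t-1}$ determine a set $\mathcal H$ of at most $2^r$ possible values of $H$. For each $h\in\mathcal H$ we define an oracle $A_h$ consisting of the following strings:

- the strings of blocks before $t$ that are determined, as in Lemma 4.2, by $\xi$, $D_1,\ldots,D_{t-1}$, and $h$;
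- the code strings of block $t$ that are in $A$;
- the hints of block $t$ given by the usual rule, with the passwords $V_{i,t-1}$ read from $h$, and with $t$ treated as open for $i$ exactly when $\kappa_i<\kappa$.

Run $R$ with oracle $A_h$ on the $|I_t|$ prefixes of $Z_{\kappa,f}$ that end just before a position of $I_t$. Since $f$ is increasing, these prefixes are determined by $X_1,\ldots,X_t$. Let $Q_h$ be the set of queries made, and let $L_h$ be the total loss. Both are functions of $h$ and $D_1,\ldots,D_t$. There are at most $2^{2u}$ queries, each of length less than $2^u$. In particular, no copy belonging to block $t$ or a later block is queried.

Suppose that $t$ is sealed. Then $A_H$ and $A$ agree on all strings of earlier blocks and on the code strings and hints of block $t$. The true loss is thus at least $|I_t|-2r$ unless one of the following occurs.

(i) $Q_H$ contains a code string of a later block that is in $A$.

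(ii) $Q_H$ contains a hint of a later block that is in $A$.

(iii) $L_H<|I_t|-2r$.

We bound the probabilities of these events without conditioning on $t$ being sealed.

*Event (i).* Given $D_1,\ldots,D_t$, the union of the sets $Q_h$ is a fixed set of at most $2^{r+2u}$ strings. The locations of later blocks are still uniform and have length at least $2r$. Hence (i) has probability at most $2^{2u-r}$.

*Event (ii).* The set $Q_H$ is $\mathcal F_t$-measurable. Condition on an atom of $\mathcal F_t$, and consider a query $\mathrm{hint}(i,t'+1,w,\sigma)\in Q_H$ with $t'\ge t$. It can be in $A$ only if $V_{i,t'}$ is defined and $V_{i,t'}\sqsubseteq w$.

Since $|w|<2^u\le2^{u(t')}$, the password $V_{i,t'}$ must then be the shortest prefix $v$ of $w$ with $P_{i,t'}(v)\le2^{-3u(t')}$. Whether this $v$ exists, and its value if it does, are determined by $\mathcal F_{t'}$. Given $\mathcal F_{t'}$, the probability that $v\sqsubseteq Y_i$ is at most $2^{-3u}$. As $\mathcal F_t\subseteq\mathcal F_{t'}$, the same bound holds given $\mathcal F_t$. Summing over the queries, (ii) has probability at most $2^{-u}$.

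*Event (iii).* Condition on $D_1,\ldots,D_{t-1}$ and on the locations of block $t$, and fix $h\in\mathcal H$. By part 3 of Lemma 4.2, the oracle $A_h$ now depends only on the tables $y=(y_x)_{x\in I_t}$. Thus $L_h$ is a function $L_h(X,y)$, where $X=X_t$ enters only through the sequence being predicted. For fixed $X$, let $\Phi_X(y)$ be the indicator of $L_h(X,y)<|I_t|-2r$.

We claim that $\Phi_X$ is a $(\kappa,m)$-observer of $y$. It first evaluates all bits of the lists $\Lambda_{i,t}$ with $i\le u$ and $\kappa_i<\kappa$. The membership of a code string of block $t$ is now either a constant or a literal of $y$. So by Observation 2.2, each list bit has a circuit of depth $\kappa_i+1$ and size at most $2^{(u+2)q(u)}\le2^{2^m}$. The depth is at most $\kappa$ if $\kappa$ is finite, and at most $u+1\le m$ in any case. Each list bit is therefore a $(\kappa,m)$-test. (If $\kappa=1$, there are no such lists.) The observer then simulates $R$, reading at most one bit of $y$ for each query. It makes at most $uK2^u+2^{2u}\le2^m$ tests in all, which proves the claim.

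Given $X$, the tables are independent. Replace them one at a time by independent samples from $\mu_0$, obtaining tables $y'$ that are independent of $X$. With all other tables fixed, $\Phi_X$ is an observer of the table being replaced. By Lemma 3.3, the probability that $\Phi_X=1$ changes in total by at most $|I_t|2^{-m}\le2^{u-3r}$.

For fixed $y'$, the simulation is a fixed predictor applied to $X$, so $\sum_X2^{-L_h(X,y')}=1$. Hence at most a fraction $2^{-2r}$ of all $X$ have $\Phi_X(y')=1$. It follows that
$$\Pr\big(L_h<|I_t|-2r\big)\le2^{-2r}+2^{u-3r}\le2^{1-2r}.$$
A union bound over $\mathcal H$ shows that (iii) has probability at most $2^{1-r}$.

The three bounds total at most $2^{1-u}$, and the row has at most $2u^7$ blocks. The Borel–Cantelli lemma finishes the proof. $\square$

**Lemma 6.3.** *Almost surely, in all but finitely many rows $(u,\kappa,n)$ and for all $a\le b$, at least $\gamma_\kappa(u)a-2b/u$ of the first $a$ blocks are sealed.*

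*Proof.* By Hoeffding's inequality, the probability that fewer than $\gamma_\kappa(u)a-b/u$ of these blocks have $S_t=1$ is at most $e^{-2b/u^2}\le e^{-2u^5}$. This is summable over all rows and all $a$. By Lemma 4.3, at most $u^6\le b/u$ of the blocks are heavy for some $i$. $\square$

*Proof of Theorem 4.1, part 2.* There are countably many triples $(\kappa,f,R)$, so almost surely Lemma 6.2 holds for all of them and Lemma 6.3 holds as well.

A $\mathrm p^A$-predictor $\rho$ is computed by an $f$-clocked machine with $f(n)=c(n+1)$ for large $c$. A $\mathrm p_2^A$-predictor is computed by one with $f(n)=(n+2)^c$. Let $Z=Z_{\kappa,f}$. By Lemma 6.1, $Z$ lies in the required class.

Let $n'$ be large and let $u=f(n')$. The first $g$ strings of length $n'$ include $\lfloor gb/2^{n'}\rfloor$ whole blocks, each of size $2^{n'}/b$. Losses are nonnegative, so by Lemmas 6.2 and 6.3 the loss on these $g$ strings is at least
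$$\Big(\gamma_\kappa(u)\Big\lfloor\frac{gb}{2^{n'}}\Big\rfloor-\frac{2b}u\Big)\frac{2^{n'}}b-2rb\ \ge\ \gamma_\kappa(u)\,g-\frac{4\cdot2^{n'}}{n'} .$$
Here we used that $b\ge u\ge n'$ and that $rb$ is polynomial in $n'$.

Now let $2^{n-1}\le j<2^n$ with $n$ large, and sum this bound over the lengths $n/2\le n'<n$. These lengths account for all but $O(2^{n/2})$ of the first $j$ positions, and the error terms total $O(j/n)$. For each of them $n/2\le f(n')\le q(n)$, so $\gamma_\kappa(f(n'))\ge\underline\gamma_\kappa(n)$. This gives the stated bound.

Both parts of Theorem 4.1 thus hold almost surely, so some oracle satisfies them. $\square$

## 7 Dimensions of Complexity Classes

In this section we prove our main theorem, which determines the dimensions that the polynomial-time hierarchy and PSPACE can have relative to an oracle.

**Theorem 7.1.** *Let real numbers $\alpha_\kappa$ and $\beta_\kappa$ be given for every type $\kappa$. The following are equivalent.*

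1. *Both families are nondecreasing in $\kappa$, and $0\le\alpha_\kappa\le\beta_\kappa\le1$ for every $\kappa$.*
2. *There is an oracle $A$ such that $\dim_{\mathrm p^A}(\mathcal C^A_\kappa)=\alpha_\kappa$ and $\mathrm{Dim}_{\mathrm p^A}(\mathcal C_\kappa^A)=\beta_\kappa$ for every $\kappa$.*
3. *There is an oracle $A$ relative to which, for every $\kappa$, every class $\mathcal X$ with $\mathcal B_\kappa^A\subseteq\mathcal X\subseteq\mathcal C^A_\kappa$ has dimension pair $(\alpha_\kappa,\beta_\kappa)$, and $\mathrm{PH}^A$ has dimension pair $(\sup_{k<\infty}\alpha_k,\sup_{k<\infty}\beta_k)$.*

*Proof.* Clearly 3 implies 2. Both dimensions are monotone and lie in $[0,1]$, and strong success implies success, so 2 implies 1.

Assume 1. Following the use of $\log^*$ in [2], define the profile
$$\gamma_\kappa(u)=\begin{cases}\alpha_\kappa&\text{if }\log^*u\text{ is even}\\ \beta_\kappa&\text{if }\log^*u\text{ is odd.}\end{cases}$$
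For each parity, there are infinitely many $n$ such that $\log^*u$ has that parity throughout $n/2\le u\le q(n)+1$. Hence both $\underline\gamma_\kappa(n)$ and $\overline\gamma_\kappa(n)$ have limit inferior $\alpha_\kappa$ and limit superior $\beta_\kappa$. Take $A$ and $\pi$ from Theorem 4.1.

For $s$ with $2^s$ rational, consider the $s$-gale $2^{s|w|-\mathcal L(\pi,w)}$ of Lemma 2.1. It succeeds on all of $\mathcal C^A_\kappa$ if $s>\alpha_\kappa$, and it succeeds strongly on all of $\mathcal C^A_\kappa$ if $s>\beta_\kappa$. Hence
$$\dim_{\mathrm p^A}(\mathcal C^A_\kappa)\le\alpha_\kappa\quad\text{and}\quad\mathrm{Dim}_{\mathrm p^A}(\mathcal C_\kappa^A)\le\beta_\kappa .$$
This gale does not depend on $\kappa$, so it also gives the upper bounds for $\mathrm{PH}^A$.

Conversely, let $d$ be a $\mathrm p^A$-computable $s$-gale. Lemma 2.1 and part 2 of Theorem 4.1 give a language $Z\in\mathcal B^A_\kappa\cap\mathrm E^A$ with
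$$d(Z{\upharpoonright}j)\le2^{(s-\underline\gamma_\kappa(n)+o(1))j}.$$
If $s<\alpha_\kappa$, then $d$ does not succeed on $Z$. If $s<\beta_\kappa$, then $d$ does not succeed strongly on $Z$. Thus
$$\dim(\mathcal B^A_\kappa|\mathrm E^A)\ge\alpha_\kappa\quad\text{and}\quad\mathrm{Dim}(\mathcal B_\kappa^A|\mathrm E^A)\ge\beta_\kappa .$$
The same argument for $\mathrm p_2^A$-computable gales gives these bounds in $\mathrm{EXP}^A$. Every dimension named in 3 lies between one of these lower bounds and the matching upper bound. For $\mathrm{PH}^A$ we take the supremum of the lower bounds over finite $\kappa$. $\square$

Taking the same pair for every type answers the question of Athreya, Hitchcock, Lutz, and Mayordomo.

**Corollary 7.2.** *For real numbers $\alpha,\beta\in[0,1]$, there is an oracle $A$ with $\dim_{\mathrm p^A}(\mathrm{NP}^A)=\alpha$ and $\mathrm{Dim}_{\mathrm p^A}(\mathrm{NP}^A)=\beta$ if and only if $\alpha\le\beta$. In that case $A$ can be chosen so that every class between $\mathrm{UP}^A\cap\mathrm{coUP}^A$ and $\mathrm{PSPACE}^A$ has dimension pair $(\alpha,\beta)$.*

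At the other extreme, the choice $\alpha_k=\beta_k=1-2^{-k}$ gives an oracle relative to which dimension alone distinguishes all levels of the hierarchy.

The error terms in Theorem 4.1 are small enough to separate dimension from measure.

**Corollary 7.3.** *There is an oracle $A$ relative to which $\mathrm{UP}^A\cap\mathrm{coUP}^A$ has dimension pair $(1,1)$ and $\mathrm{PSPACE}^A$ has $\mathrm p^A$-measure 0. In particular, $\mathrm{NP}^A$ has $\mathrm p^A$-dimension 1 and $\mathrm p^A$-measure 0.*

*Proof.* Use $\gamma_\kappa(u)=1-1/\log(u+2)$ for every $\kappa$. Since $\underline\gamma_1(n)\to1$, the lower bound argument of Theorem 7.1 gives the first claim. Since $\overline\gamma_\infty(n)=1-\Omega(1/\log^2n)$, part 1 of Theorem 4.1 gives $j-\mathcal L(\pi,Y{\upharpoonright}j)\to\infty$ for every $Y\in\mathrm{PSPACE}^A$. So the 1-gale $2^{|w|-\mathcal L(\pi,w)}$ succeeds on $\mathrm{PSPACE}^A$. $\square$

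Our last corollary shows that the zero-one law for the strong dimensions of Turing degrees [4] has no relativizing analogue for lower spans in polynomial time. Write $\mathrm P_{\mathrm m}(L)$ for the class of languages that are polynomial-time many-one reducible to $L$.

**Corollary 7.4.** *For all $0\le\alpha\le\beta\le1$, there are an oracle $A$ and a language $L\in\mathrm{UP}^A\cap\mathrm{coUP}^A\cap\mathrm E^A$ such that every class between $\mathrm P_{\mathrm m}(L)$ and $\mathrm{PSPACE}^A$ has dimension pair $(\alpha,\beta)$ relative to $A$. This includes the class of languages that are polynomial-time Turing reducible to $L$ relative to $A$.*

*Proof.* Take the oracle constructed for Corollary 7.2, and let
$$L=\{\langle x,1^u\rangle\mid\mathrm{copy}(u,1,x)\in A\}.$$
The proof of Lemma 6.1 places $L$ in the stated class. Every $Z_{1,f}$ reduces to $L$ by the map $x\mapsto\langle x,1^{f(|x|)}\rangle$, and the languages $Z_{1,f}$ witness the lower bounds. $\square$

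We close with two questions. Our predictor asks queries of length linear in $|w|$, as the definition of $\mathrm p^A$ allows. Lutz, Lutz, and Mayordomo [17] also study a restricted relativization in which queries have length $O(\log|w|)$, and our proof does not apply to it.

**Open Question 7.5.** *Which pairs of dimensions can $\mathrm{NP}^A$ have under this restricted relativization?*

**Open Question 7.6.** *Can one-way functions replace the oracle in Corollary 7.4? That is, does a cryptographic hypothesis yield a language whose polynomial-time Turing lower span has strong $\mathrm p$-dimension strictly between 0 and 1?*

## References

[1] K. Ambos-Spies, W. Merkle, J. Reimann, and F. Stephan. Hausdorff dimension in exponential time. *IEEE Conference on Computational Complexity*, 2001.

[2] K. B. Athreya, J. M. Hitchcock, J. H. Lutz, and E. Mayordomo. Effective strong dimension, algorithmic information, and computational complexity. arXiv preprint, 2002. Journal version in *SIAM Journal on Computing* 37, 2007.

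[3] T. Baker, J. Gill, and R. Solovay. Relativizations of the P =? NP question. *SIAM Journal on Computing* 4, 1975.

[4] L. Fortnow, J. M. Hitchcock, A. Pavan, N. V. Vinodchandran, and F. Wang. Extracting Kolmogorov complexity with applications to dimension zero-one laws. *Information and Computation* 209, 2011.

[5] L. Fortnow, J. H. Lutz, and E. Mayordomo. Inseparability and strong hypotheses for disjoint NP pairs. arXiv:0902.2674.

[6] M. Furst, J. B. Saxe, and M. Sipser. Parity, circuits, and the polynomial-time hierarchy. *Mathematical Systems Theory* 17, 1984.

[7] I. Haitner, O. Reingold, and S. Vadhan. Efficiency improvements in constructing pseudorandom generators from one-way functions. *SIAM Journal on Computing* 42, 2013.

[8] J. Håstad. Almost optimal lower bounds for small depth circuits. *ACM Symposium on Theory of Computing*, 1986.

[9] J. M. Hitchcock. MAX3SAT is exponentially hard to approximate if NP has positive dimension. *Theoretical Computer Science* 289, 2002.

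[10] J. M. Hitchcock. Fractal dimension and logarithmic loss unpredictability. *Theoretical Computer Science* 304, 2003.

[11] J. M. Hitchcock. Online learning and resource-bounded dimension: Winnow yields new lower bounds for hard sets. arXiv:cs/0512053.

[12] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.

[13] S. M. Kautz and P. B. Miltersen. Relative to a random oracle, NP is not small. *Journal of Computer and System Sciences* 53, 1996.

[14] N. Linial, Y. Mansour, and N. Nisan. Constant depth circuits, Fourier transform, and learnability. *Journal of the ACM* 40, 1993.

[15] N. Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Machine Learning* 2, 1988.

[16] J. H. Lutz. Dimension in complexity classes. *SIAM Journal on Computing* 32, 2003.

[17] J. H. Lutz, N. Lutz, and E. Mayordomo. Dimension and the structure of complexity classes. arXiv:2109.05956.

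[18] J. S. Miller. Extracting information is hard: A Turing degree of non-integral effective Hausdorff dimension. *Advances in Mathematics* 226, 2011.

[19] P. Moser. A zero-one SUBEXP-dimension law for BPP. arXiv:1101.4848.

[20] S. Nandakumar, S. Pulari, Akhil S, and S. Sarma. One-way functions and polynomial time dimension. arXiv:2411.02392.

[21] A. Nies and J. Reimann. A lower cone in the wtt degrees of non-integral effective dimension. In *Computational Prospects of Infinity, Part II*, World Scientific, 2008.

[22] R. O'Donnell. Hardness amplification within NP. *Journal of Computer and System Sciences* 69, 2004.

[23] B. Rossman, R. A. Servedio, and L.-Y. Tan. An average-case depth hierarchy theorem for Boolean circuits. *IEEE Symposium on Foundations of Computer Science*, 2015. Theorem numbering as in arXiv:1504.03398.

[24] D. van Melkebeek. The zero-one law holds for BPP. *Theoretical Computer Science* 244, 2000.

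[25] A. C.-C. Yao. Separating the polynomial-time hierarchy by oracles. *IEEE Symposium on Foundations of Computer Science*, 1985.
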